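\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand\bbC{\mathbb C}
\newcommand\bbR{\mathbb R}
\newcommand\bbZ{\mathbb Z}
\newcommand\bfA{{\bf A}}
\newcommand\bfB{{\bf B}}
\newcommand\bfF{{\bf F}}
\newcommand\bfH{{\bf H}}
\newcommand\bfW{{\bf W}}
\newcommand\bfPhi{{\bf \Phi}}
\newcommand\cF{\mathcal F}
\newcommand\cJ{\mathcal J}
\newcommand\cL{\mathcal L}
\newcommand\CI{\mathcal C^{\infty}}
\newcommand\LA{\mathfrak g}
\newcommand\GL{\operatorname{G}}
\newcommand\PGL{\operatorname{PG}}
\newcommand\End{\operatorname{End}}
\newcommand\Id{\operatorname{Id}}
\newcommand\WF{\operatorname{WF}}
\newcommand\Tr{\operatorname{Tr}}
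\newcommand\rTr{\operatorname{Tr_R}}
\newcommand\supp{\operatorname{supp}}
\newcommand\dT{\dot T^*}

\begin{document}

\title[Pseudodifferential algebras and the Dixmier-Douady class]
{Isomorphisms of pseudodifferential algebras\\
and the Dixmier-Douady class: direct proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two principal theorems of Mathai and Melrose on
bundles of pseudodifferential algebras. The first, which extends a theorem of
Duistermaat and Singer, says that an order-preserving isomorphism between
algebras of classical pseudodifferential operators is conjugation by a Fourier
integral operator. We obtain the amplitude of this operator by solving one
scalar first order equation for the Fourier transform of its kernel. No
auxiliary Fourier integral operator is constructed, and Egorov's theorem, the
classification of derivations and spectral theory are not needed. The second
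theorem expresses the Dixmier-Douady class through the residue trace. It is
deduced from the Bianchi identity, by using the Higgs field to make the
regularized trace invariant.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper concerns the algebra $\Psi^{\bbZ}(Z;V)$ of classical
pseudodifferential operators of integral order on a vector bundle $V$ over a
compact manifold $Z$, and bundles of such algebras over a manifold $X$. The
theory of these bundles, due to Mathai and Melrose \cite{MM}, has two principal
results. The first identifies the structure group: the order-preserving
automorphisms of $\Psi^{\bbZ}(Z;V)$ are the conjugations by invertible Fourier
integral operators. For scalar operators, and assuming $\bfH^1(S^*Z;\bbC)=0$,
this is the theorem of Duistermaat and Singer \cite{DS}. The conjugating
operator is fixed only up to a scalar, so such a bundle has a Dixmier-Douady
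class in $\bfH^3(X;\bbZ)$. The second result, which \cite{MM} refers to as its
main theorem, represents this class by a residue trace. We prove both, as
Theorems~\ref{thm:iso} and~\ref{thm:DD}, without using any lemma of \cite{DS}
or \cite{MM}.

The proofs of the first theorem in \cite{DS} and \cite{MM} have a common plan.
A canonical transformation is recovered from the maximal ideals of the symbol
algebra, and a separate argument excludes the anticanonical case. The
transformation is quantized by an auxiliary elliptic Fourier integral operator,
which by Egorov's theorem reduces the problem to an automorphism fixing
principal symbols. This is removed one order at a time: at each stage a
derivation is shown to be a symplectic vector field, a Hamiltonian is found for
it, and a further conjugation is made. Finally the result is compared with the
operator supplied by a lemma of Eidelheit \cite{Eid}. Christianson \cite{Chr}
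and Contini \cite{Con} have adapted the same iteration to the semiclassical and
the $SG$ calculus.

Here we work only with the Schwartz kernel $K$ of Eidelheit's operator. From
\cite{MM} we keep the observation that $K$ satisfies equations on the product
manifold which confine its wavefront set. Since the operator is invertible,
this alone forces the wavefront set to be the graph of a canonical
transformation. We then solve the equations. Modulo them, any
pseudodifferential operator acts on $K$ as a Fourier multiplier. It follows
that the Fourier transform of $K$, with its phase removed, satisfies a scalar
equation $da=a\,\omega$ up to rapidly decreasing errors. One integration along
rays gives the complex order, the classical expansion and ellipticity together.
The only induction left is a division of symbols, of the kind used to construct
a parametrix. No closed form has to be integrated, so the topology of $S^*Z$
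never enters.

The model for this step is the theory of holonomic systems with simple
characteristics of Sato, Kawai and Kashiwara \cite{SKK}, of which we need only
an elementary smooth analogue, proved below. Testing for Lagrangian regularity
on the Fourier transform side is the method of \cite[\S25.1]{Ho4}, and Joshi
\cite{Jos} has characterized classical Lagrangian distributions by means of a
radial operator.

The second theorem is proved in \cite{MM} by the method of Murray and Stevenson
\cite{MS}. The curvature of the central extension is computed, the connection
is corrected, and a term by term expansion shows that the corrected curvature
splits. We use instead Brylinski's idea \cite{Bry} of taking the scalar part of
a curvature with respect to a splitting of the adjoint bundle. Gomi \cite{Gom}
developed this for lifting bundle gerbes and related it to Higgs fields for loop
groups, so the principle is not new. Our contribution here is to exhibit the
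splitting as $\Tr_Q+\rTr(\bfPhi\,\cdot\,)$. The connection, B-field and 3-form
of \cite{MM} can then each be read off from a single identity.

The paper is arranged as follows. In Section~\ref{sect:iso} the isomorphism
theorem is stated, and the conjugating operator and its canonical
transformation are found. Section~\ref{sect:lag} shows that this operator is a
classical Fourier integral operator. The Dixmier-Douady class is treated in
Section~\ref{sect:DD}, which can be read independently. Points at which the
statements in \cite{MM} need a convention or a correction are recorded in
Remark~\ref{rem:order} and Remarks~\ref{rem:DD}. The appendix states the
textbook microlocal facts that are used.


\section{Isomorphisms of pseudodifferential algebras}\label{sect:iso}

Let $M_1$ and $M_2$ be compact manifolds without boundary, of positive
dimension, carrying complex vector bundles $V_1$ and $V_2$. Write
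$\Psi_j^m=\Psi^m(M_j;V_j)$ and $\dT M_j=T^*M_j\setminus0$. A \emph{homogeneous}
function is one that is smooth and positively homogeneous of some integral
degree. If $\chi:\dT M_1\longrightarrow\dT M_2$ is canonical, that is a
homogeneous symplectic diffeomorphism, then $\cF^s(\chi;V_1,V_2)$ denotes the
space of classical Fourier integral operators of complex order $s$ associated
to it; see (A3) in the appendix.

\begin{theorem}\label{thm:iso}
Let $L:\Psi_1^{\bbZ}\longrightarrow\Psi_2^{\bbZ}$ be a linear algebra
isomorphism with $L(\Psi_1^m)=\Psi_2^m$ for all $m$. Then there are a canonical
diffeomorphism $\chi$, a complex order $s$ and an invertible
$F\in\cF^s(\chi;V_1,V_2)$, with $F^{-1}\in\cF^{-s}(\chi^{-1};V_2,V_1)$, such
that
\begin{equation}\label{conj}
L(A)=FAF^{-1}\qquad\forall\ A\in\Psi_1^{\bbZ}.
\end{equation}
The operator $F$ is unique up to a non-zero scalar factor.
\end{theorem}

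\noindent This is the theorem of \cite[\S3]{MM}. No continuity of $L$ is
assumed, and there is no condition on the topology of the manifolds.

\begin{remark}\label{rem:order}
If $S^*M_1$ is disconnected, the order $s$ has to be understood as one complex
number for each component. On the circle, for instance, the operator which
multiplies $e^{ikx}$ by $k^{1/2}$ for $k>0$, and by $1$ for $k\le0$, defines an
automorphism and has different orders on the two components.
\end{remark}

We begin with the existence of $F$ as an operator. The idea of using operators
of rank one is Eidelheit's \cite{Eid}.

\begin{lemma}\label{lem:Eid}
There is a topological isomorphism
$F:\CI(M_1;V_1)\longrightarrow\CI(M_2;V_2)$ satisfying \eqref{conj}, and it is
unique up to a scalar factor.
\end{lemma}

\begin{proof}
If $v$ is a smooth section and $\lambda$ is a functional given by integration
against a smooth section, then $v\otimes\lambda$ is a smoothing operator. In
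particular $\Psi_j^{\bbZ}v=\CI(M_j;V_j)$ whenever $v\ne0$.

Fix $e=v\otimes\lambda\in\Psi_1^{\bbZ}$ with $\lambda(v)=1$. Since
$e\Psi_1^{\bbZ}e=\bbC e$, the non-zero idempotent $e'=L(e)$ satisfies
$e'\Psi_2^{\bbZ}e'=\bbC e'$. Choose $w=e'w\ne0$. The range of $e'$ is
$e'\Psi_2^{\bbZ}e'w=\bbC w$, so
\[
Av=0\iff Ae=0\iff L(A)e'=0\iff L(A)w=0.
\]
Hence $F(Av)=L(A)w$ defines a linear bijection, which satisfies \eqref{conj}.
Any other solution maps $v$ into the range of $e'$, and so is a multiple of
$F$.

For each functional $\mu$ given by a smooth section over $M_2$, the operator
$v\otimes(\mu\circ F)=L^{-1}(w\otimes\mu)$ is continuous, and therefore so is
$\mu\circ F$. These $\mu$ separate points, so $F$ has closed graph. Thus $F$
and $F^{-1}$ are continuous.
\end{proof}

On principal symbols $L$ induces a graded algebra isomorphism $\ell$, from the
homogeneous sections of $\End V_1$ over $\dT M_1$ to those of $\End V_2$ over
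$\dT M_2$. It preserves the centres, which consist of the scalar symbols. On
these it preserves the Poisson bracket, because $[A,B]$ has principal symbol
$-i\{a,b\}$ when $A$ and $B$ have scalar principal symbols $a$ and $b$.

Fix positive densities, and let $K$ be the Schwartz kernel of $F$, a
distribution on $M_2\times M_1$ with values in $\operatorname{Hom}(V_1,V_2)$.
For $q=(y,\eta)\in T^*M_2$ and $p=(x,\xi)\in T^*M_1$, we write $(q,p)$ for the
covector $(y,x,\eta,-\xi)$ on the product. If $A$ has principal symbol $a$,
then \eqref{conj} becomes
\begin{equation}\label{kernel}
\begin{gathered}
P_AK=0,\qquad P_A=L(A)\otimes\Id-\Id\otimes A^t,\\
\sigma(P_A)(q,p):k\longmapsto\ell(a)(q)\,k-k\,a(p).
\end{gathered}
\end{equation}
By (A1), $P_A$ is microlocally a classical pseudodifferential operator, with
this principal symbol, wherever $\eta\ne0$ and $\xi\ne0$. The same holds where
$\eta\ne0$ and $\xi=0$ if $A$ is differential.

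\begin{proposition}\label{prop:WF}
There is a canonical diffeomorphism $\chi:\dT M_1\longrightarrow\dT M_2$ such
that $\WF(K)=\{(\chi(p),p)\}$ and $\ell(a)=a\circ\chi^{-1}$ for every scalar
symbol $a$.
\end{proposition}

\begin{proof}
As in \cite{MM}, first take $A$ differential with $a=|\xi|^2$. Since
$\ell(a)\ell(1/a)=1$, the operator $P_A$ is elliptic where $\eta\ne0$ and
$\xi=0$, so no such point lies in $\WF(K)$. Taking $L(A)$ differential instead
excludes $\eta=0$. Thus $\WF(K)\subset\dT M_2\times\dT M_1$, and elliptic
regularity for \eqref{kernel} gives
\begin{equation}\label{char}
(q,p)\in\WF(K)\Longrightarrow\ell(a)(q)=a(p)\quad\text{for all scalar }a.
\end{equation}

The projections of $\WF(K)$ to $\dT M_1$ and $\dT M_2$ are closed cones, by
compactness. Suppose one of them is a proper subset. Choose $A$, not smoothing,
such that $A$, respectively $L(A)$, is microsupported in the complement. By
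(A2), $FA=L(A)F$ has a smooth kernel. Then $A=F^{-1}(FA)$ extends to a
continuous map from distributions to smooth sections, which is a contradiction.
So both projections are surjective.

Choose finitely many real homogeneous functions $a_j$ which embed $\dT M_1$ in
a Euclidean space, for example $|\xi|$ together with an embedding of $S^*M_1$.
By \eqref{char}, $a_j(p)=\ell(a_j)(q)$ on $\WF(K)$, so there $p$ is a smooth
function of $q$. In the same way $q$ is a smooth function of $p$. Hence the
cone $\WF(K)$ is the graph of a homogeneous diffeomorphism $\chi$, and
$\ell(a)=a\circ\chi^{-1}$. Since $\ell$ preserves Poisson brackets, $\chi$ is
symplectic.
\end{proof}


\section{Lagrangian regularity of the kernel}\label{sect:lag}

Next we show that equations such as \eqref{kernel} force their solutions to be
classical Lagrangian distributions. The question is microlocal, so by (A3) it
is enough to consider a Lagrangian of the form
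\begin{equation}\label{model}
\Lambda=\{(S'(\xi),\xi);\ \xi\in\Gamma\}\subset U=\Omega\times\Gamma.
\end{equation}
Here $\Omega\subset\bbR^N$ is open, $\Gamma\subset\bbR^N\setminus0$ is a
connected open cone, and $S$ is real and homogeneous of degree $1$. Functions
on $\Lambda$ are regarded as functions of $\xi$.

Let $u=(u_1,\dots,u_r)^t$ be a column of distributions with compact support in
$\Omega$. By an \emph{operator on $U$} we mean a formal classical symbol on
$U$, with the usual composition. A row $P=(P_1,\dots,P_r)$ of such operators is
a \emph{relation} if $(BP)u$ is smooth for every properly supported classical
operator $B$ on $\Omega$ whose microsupport is a conically compact subset of
$U$. Relations are closed under addition and under composition on the left with
operators on $U$. They are also closed under asymptotic summation, since $u$
lies in some Sobolev space.

\begin{proposition}\label{prop:simple}
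Let $\kappa:\Gamma\longrightarrow\bbC^r$ be homogeneous of degree $0$, with
$\kappa_1=1$. Suppose that $\WF(u)$ meets $U$, and that every homogeneous row
$\pi$ on $U$ with $\pi\kappa=0$ on $\Lambda$ is the principal symbol of a
relation. Then $e^{iS}\hat u$ is a classical symbol in $\Gamma$, of some
complex order, and its leading term is a nowhere vanishing multiple of
$\kappa$.
\end{proposition}

\begin{proof}
We first replace operators by Fourier multipliers. Let $P$ be a row of order
$m$, let $\epsilon=(1,0,\dots,0)$, and let $b_m(\xi)$ be the restriction of
$\sigma_m(P)\kappa$ to $\Lambda$. The row $\sigma_m(P)-b_m\epsilon$ annihilates
$\kappa$ on $\Lambda$. So $P-b_m(D)\epsilon$ is a relation plus a row of order
$m-1$. Repeating this and summing asymptotically gives a scalar classical
symbol $b(\xi)\sim b_m+b_{m-1}+\cdots$ such that
\begin{equation}\label{division}
P-b(D)\epsilon\ \text{ is a relation.}
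\end{equation}

Apply this to the rows which pick out the components $u_\nu$, and to the rows
$(x_j-\partial_jS(D))\epsilon$, which have order $0$ and principal symbols
vanishing on $\Lambda$. The resulting relations, applied to $u$, are
\begin{equation}\label{two}
u_\nu-b^\nu(D)u_1\qquad\text{and}\qquad
\bigl(x_j-\partial_jS(D)-i\omega_j(D)\bigr)u_1,
\end{equation}
where $b^\nu$ is classical of order $0$ with leading term $\kappa_\nu$, and
$\omega_j$ is classical of order $-1$.

Let $\psi(\xi)$ be a symbol which vanishes near $0$ and is supported in a
closed subcone of $\Gamma$, and apply $\psi(D)$ to either expression in
\eqref{two}. The result is smooth in $\Omega$. It is also a sum of Fourier
multipliers applied to distributions supported in $\supp u$, and the
convolution kernel of a symbol is Schwartz away from the origin. So the result
is a Schwartz function. Write $\equiv$ for equality modulo terms which, with
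all their derivatives, decrease rapidly in closed subcones of $\Gamma$. Taking
Fourier transforms and setting $a=e^{iS}\hat u_1$, we find
\begin{equation}\label{ODE}
e^{iS}\hat u_\nu\equiv b^\nu a,\qquad
da\equiv a\,\omega,\qquad\omega=\sum_j\omega_j\,d\xi_j.
\end{equation}

It remains to solve this equation for $a$. In polar coordinates
$\xi=\rho\theta$, the radial component of $\omega$ is classical of order $-1$.
Integrating its subleading part from infinity, we can write it as
$\lambda(\theta)/\rho+\partial_\rho h$ with $h$ classical of order $-1$. The
angular part of $\omega$ is $\beta+O(1/\rho)$, where $\beta$ is a smooth 1-form
in $\theta$. Multiplication by $(\rho^{\lambda}e^h)^{\pm1}$ preserves $\equiv$,
since all derivatives of these functions grow at most polynomially. So the
radial part of \eqref{ODE} says that
$\partial_\rho(\rho^{-\lambda}e^{-h}a)\equiv0$, and integration along rays
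gives
\begin{equation}\label{solution}
a\equiv c(\theta)\,\rho^{\lambda(\theta)}e^{h}
\end{equation}
with $c$ smooth. Substituted into the angular part of \eqref{ODE}, this yields
\[
dc+c\log\rho\;d\lambda=c\,\beta+O(1/\rho).
\]
Letting $\rho\to\infty$ shows that $c\,d\lambda=0$ and $dc=c\,\beta$. By the
second equation, $c$ vanishes everywhere or nowhere. In the former case
$\hat u\equiv0$, contrary to the assumption on $\WF(u)$. So $c$ has no zeros
and $\lambda$ is constant. Now \eqref{solution} is an elliptic classical symbol
of order $\lambda$, and the first part of \eqref{ODE} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Take $F$ from Lemma~\ref{lem:Eid} and $\chi$ from Proposition~\ref{prop:WF}, so
that $\WF(K)$ is a conic Lagrangian submanifold. Near any one of its points
choose frames for $V_1$ and $V_2$, and coordinates on $M_2\times M_1$ in which
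it has the form \eqref{model}, with $U$ small. Let $u=\phi K$, where
$\phi\in\CI_c(\Omega)$ is equal to $1$ near $S'(\Gamma)$. The components of $u$
are the entries of a matrix, so a row is now a linear form on matrices $k$.

In degree $0$ the map $\ell$ is linear over the scalar functions, once these
are identified by $\chi$. It is therefore given by a smooth family of
isomorphisms $\ell_p$ of matrix algebras. So the ranks of $V_1$ and $V_2$
agree, and locally $\ell_p(E)=\kappa E\kappa^{-1}$ with $\kappa$ invertible and
homogeneous of degree $0$. Indeed the formula in Lemma~\ref{lem:Eid} gives such
a $\kappa$, with $w$ chosen smoothly in $p$. Dividing by a non-vanishing entry,
we may assume that one entry of $\kappa$ is $1$.

The principal symbols of relations form a graded module $\cJ$ over the
homogeneous functions on $U$. It contains the entries of the map $\sigma(P_A)$
in \eqref{kernel}, for which we make two choices of $a$.

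First take the scalar functions $a_j$ which embed $\dT M_1$. Then $\sigma(P_A)$
is multiplication by $a_j(\chi^{-1}q)-a_j(p)$. The common zero set of these
functions is $\Lambda$, and their differentials span its conormal bundle. By
Taylor's formula and a partition of unity, $\cJ$ contains every homogeneous row
which vanishes on $\Lambda$.

Next take $a$ to be locally a constant matrix $E$. On $\Lambda$,
\[
\sigma(P_A)k=\kappa E\kappa^{-1}k-kE=\kappa\,[E,\kappa^{-1}k].
\]
Only scalars commute with all matrices, so the entries of the maps
$k'\longmapsto[E,k']$ span the linear forms which vanish at $k'=\Id$. Hence a
homogeneous row which annihilates $\kappa$ on $\Lambda$ agrees on $\Lambda$
with an element of $\cJ$. By the previous paragraph it belongs to $\cJ$.

Proposition~\ref{prop:simple} now shows that $e^{iS}\hat u$ is a classical
symbol with invertible leading term. By (A3), $K$ is an elliptic classical
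Lagrangian distribution near each point of its wavefront set, of a locally
constant order $s$. That is, $F\in\cF^s(\chi;V_1,V_2)$ is elliptic. The same
argument applied to $L^{-1}$ shows that
$F^{-1}\in\cF^{s'}(\chi^{-1};V_2,V_1)$ is elliptic, for some $s'$. Since
$F^{-1}F=\Id$, we have $s'=-s$ on corresponding components.
\end{proof}


\section{The Dixmier-Douady class and the residue trace}\label{sect:DD}

We turn to the second theorem and first recall its setting. Let $\GL$ be the
Fr\'echet Lie group of invertible Fourier integral operators of order $0$ on a
vector bundle $V$ over a compact manifold $Z$ (see \cite{Omo}), and let
$\PGL=\GL/\bbC^*$. The Lie algebra $\LA$ of $\GL$ consists of the elements of
$\Psi^1(Z;V)$ whose symbol of order $1$ is scalar and imaginary.

Let $Q(z)\in\Psi^z(Z;V)$ be an entire classical family with entire inverse and
$Q(0)=\Id$. We use the following standard fact \cite{Gui,KV}. If $C(z)$ is an
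entire family in $\Psi^m(Z;V)$, $m\in\bbZ$, then $\Tr(Q(z)C(z))$ extends
meromorphically from $\operatorname{Re}z\ll0$, and near $z=0$
\begin{equation}\label{Laurent}
\Tr(Q(z)C(z))=z^{-1}\rTr C(0)+\Tr_QC(0)+\rTr C'(0)+O(z).
\end{equation}
Here $\rTr$ is the residue trace, a fixed non-zero multiple of the integral
over $S^*Z$ of the trace of the term of degree $-\dim Z$ in the symbol. In
particular $\rTr\Id=0$. The regularized trace $\Tr_Q$ is defined by the case of
constant $C$. Both functionals are continuous on each $\Psi^m$. We take $Q$ to
be \emph{normalized}, meaning that $\Tr_Q\Id=1$. By \eqref{Laurent} this can be
arranged by passing to $Q(z)e^{zE}$ for a suitable $E$ of order $-\dim Z$.

For $A\in\Psi^{\bbZ}(Z;V)$ and $g\in\GL$, set
\[
\delta_QA=\frac{d}{dz}\Big|_{z=0}Q(z)AQ(z)^{-1},\qquad
\zeta(g)=\frac{d}{dz}\Big|_{z=0}g^{-1}Q(z)g\,Q(z)^{-1}\in\Psi^0(Z;V).
\]
Then $\zeta$ descends to $\PGL$ and satisfies
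$\zeta(gh)=\zeta(h)+h^{-1}\zeta(g)h$. The following identities are well known;
compare \cite{KV,MN,CDP}.

\begin{lemma}\label{lem:trace}
The functional $\rTr$ is a trace, it is invariant under conjugation by $\GL$,
and
\begin{equation}\label{defect}
\Tr_Q[A,B]=\rTr((\delta_QA)B),\qquad
\Tr_Q(gAg^{-1})=\Tr_QA+\rTr(\zeta(g)A).
\end{equation}
In particular $\rTr\delta_QA=0$ and $\rTr\zeta(g)=0$.
\end{lemma}

\begin{proof}
Apply \eqref{Laurent} to both sides of each of the identities
\[
\begin{aligned}
\Tr(Q(z)BA)&=\Tr\bigl(Q(z)\cdot Q(z)^{-1}AQ(z)B\bigr),\\
\Tr(Q(z)gAg^{-1})&=\Tr\bigl(Q(z)\cdot Q(z)^{-1}g^{-1}Q(z)gA\bigr).
\end{aligned}
\]
For the last assertion put $B=\Id$, respectively $A=\Id$, in \eqref{defect}.
\end{proof}

Let $\bfF$ be a principal $\PGL$-bundle over $X$. Over a good cover of $X$
choose sections $f_j$, and maps $g_{jk}$ into $\GL$ with $f_k=f_jg_{jk}$. Then
$g_{jk}g_{kl}=c_{jkl}\,g_{jl}$ with $c_{jkl}$ scalar. The Dixmier-Douady class
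is $[c]\in\bfH^2(X;\underline{\bbC^*})\cong\bfH^3(X;\bbZ)$. We fix the sign of
this isomorphism by sending $[c]$ to the class of
$\frac{i}{2\pi}\check\delta\log c$, where $\check\delta$ is the \v Cech
coboundary. The lifting bundle gerbe is the $\bbC^*$-bundle
\[
\cL=\{(f,f',g)\in\bfF^{[2]}\times\GL;\ f=f'g\}
\]
over the fibre product $\bfF^{[2]}$, with the product
$(f,f',g)(f',f'',h)=(f,f'',hg)$. Subscripts $1$ and $2$ on a form indicate its
pull-backs by $f$ and $f'$.

A \emph{Higgs field} is a smooth map $\bfPhi:\bfF\longrightarrow\LA$ such that
\begin{equation}\label{Higgs}
\bfPhi(fg)=\zeta(g)+g^{-1}\bfPhi(f)g,\qquad\rTr\bfPhi=0.
\end{equation}
One is obtained by patching the local fields $f_jg\longmapsto\zeta(g)$ with a
partition of unity on $X$. Given also a connection $\bfA$ on $\bfF$, with
curvature $\bfW$, define a 1-form on $\cL$ and a 2-form on $\bfF$ by
\begin{equation}\label{forms}
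\begin{aligned}
\gamma&=\tfrac12\Tr_Q(g^{-1}dg+dg\,g^{-1})
-\tfrac12\rTr\bigl(\zeta(g)(\bfA_1+g^{-1}\bfA_2g)\bigr),\\
\bfB&=\tfrac12\rTr(\delta_Q\bfA\wedge\bfA)+\rTr(\bfPhi\bfW).
\end{aligned}
\end{equation}
The form $\gamma$ is the connection written $\tau^*\alpha-\pi^*\mu$ in
\cite{MM}. Although $\bfA$ and $\bfW$ take values in $\LA/\bbC\Id$, these
expressions and the one below are well defined, because $\delta_Q\Id=0$ and
$\rTr$ annihilates $\zeta$, $\bfPhi$ and the range of $\delta_Q$.

\begin{theorem}\label{thm:DD}
For any principal $\PGL$-bundle $\bfF$ over $X$, connection $\bfA$, normalized
family $Q$ and Higgs field $\bfPhi$, the form
\begin{equation}\label{H}
H=-\frac{i}{2\pi}\rTr(\bfW\wedge\nabla^Q\bfPhi),\qquad
\nabla^Q\bfPhi=d\bfPhi+[\bfA,\bfPhi]-\delta_Q\bfA,
\end{equation}
descends to a closed 3-form on $X$, which represents the Dixmier-Douady class
in de Rham cohomology. Moreover $\gamma$ is a connection on $\cL$ compatible
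with the product, $d\gamma=\bfB_2-\bfB_1$ and $d\bfB=2\pi iH$. The triple
$(H,\bfB,\gamma)$ determines a Deligne class whose image in $\bfH^3(X;\bbZ)$ is
the Dixmier-Douady class.
\end{theorem}

\noindent This is the theorem of \cite[\S7]{MM}.

\begin{proof}
For $f\in\bfF$ consider the linear functional
\[
t_f(E)=\Tr_QE+\rTr(\bfPhi(f)E),\qquad E\in\LA.
\]
By Lemma~\ref{lem:trace}, the conditions \eqref{Higgs} give
\begin{equation}\label{split}
t_{fg}(g^{-1}Eg)=t_f(E),\qquad t_f(\Id)=1.
\end{equation}
Let $A$ be the unique $\LA$-valued lift of $\bfA$ with $\Tr_QA=0$, and put
$W=dA+A\wedge A$. By \eqref{defect},
$\Tr_QW=\Tr_Q(A\wedge A)=\frac12\rTr(\delta_QA\wedge A)$, so
\[
\bfB=t(W).
\]
The Bianchi identity $dW=-[A,W]$ and \eqref{defect} now give
\[
d\bfB=\rTr(d\bfPhi\wedge W)-t([A,W])
=\rTr\bigl((d\bfPhi-\delta_QA+[A,\bfPhi])\wedge W\bigr)=2\pi iH.
\]

Next, on $\cL$ we have
\begin{equation}\label{gauge}
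g^{-1}dg+g^{-1}A_2g=A_1+\gamma\Id.
\end{equation}
Indeed, this holds for some scalar 1-form $\gamma$ because $\bfA$ is a
connection. Applying $E\longmapsto\frac12\Tr_Q(E+gEg^{-1})$ to both sides and
using \eqref{defect} identifies that form with the one in \eqref{forms}. The
left side of \eqref{gauge} is the gauge transform of $A_2$ by $g$. So $\gamma$
is additive under the product of $\cL$, and it changes by $d\log c$ when $g$ is
multiplied by a scalar function $c$. Thus $\gamma$ is a connection compatible
with the product. Taking curvatures in \eqref{gauge} gives
$g^{-1}W_2g=W_1+d\gamma\Id$, and applying $t_f$ turns this, by \eqref{split},
into
\[
\bfB_2=\bfB_1+d\gamma.
\]
In particular $d\bfB_1=d\bfB_2$, so $H$ descends to a closed form on $X$.

Finally let $\beta_j=-f_j^*\bfB$, and let $\gamma_{jk}$ be the pull-back of
$\gamma$ by $(f_k,f_j,g_{jk})$. The identities just proved become
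\[
H=\frac{i}{2\pi}d\beta_j,\qquad
\beta_k-\beta_j=d\gamma_{jk},\qquad
\gamma_{kl}-\gamma_{jl}+\gamma_{jk}=d\log c_{jkl}.
\]
These are the steps of the \v Cech-de Rham isomorphism, carrying $[H]$ to
$[\frac{i}{2\pi}\check\delta\log c]$. They also say that
$(c_{jkl},\gamma_{jk},\beta_j)$ is a Deligne cocycle, and its underlying
integral class is $[c]$.
\end{proof}

\begin{remarks}\label{rem:DD}
We compare the statement with the arXiv text of \cite{MM}.

(1) There the Higgs field is specified only modulo multiples of $\Id$. Such a
field always has a lift to $\LA$ obeying the same transformation law: lift it
along local sections, extend by the law, and patch. Theorem~\ref{thm:DD} holds
for every such lift.

(2) The condition $\rTr\bfPhi=0$ is not stated there, although both
constructions of Higgs fields given there satisfy it. It cannot be omitted. If
$\rTr\bfPhi$ is a constant $\varepsilon$ then $t_f(\Id)=1+\varepsilon$, and the
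argument above shows that \eqref{H} represents $1+\varepsilon$ times the
Dixmier-Douady class.

(3) The two terms of $\bfB$ are printed there with opposite signs. The relative
sign in \eqref{forms} is the one which yields \eqref{H}.
\end{remarks}


\appendix
\section{Standard microlocal facts}

Besides the symbol calculus and microlocal elliptic regularity, the proof of
Theorem~\ref{thm:iso} uses the following three facts.

\medskip
\noindent(A1) \emph{Operators in one factor.} If $B$ is a classical
pseudodifferential operator on $M_2$ then, microlocally in $\eta\ne0$, the
operator $B\otimes\Id$ is a classical pseudodifferential operator on
$M_2\times M_1$ with principal symbol $\sigma(B)(y,\eta)$. The same holds with
the factors exchanged. Compare \cite[Theorem 18.1.35]{Ho3}.

To see this, take cutoffs $\phi_2(y)$ and $\phi_1(x)$ in coordinate patches,
and a classical cutoff symbol $\psi(\eta,\xi)$ supported in
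$|\xi|\le C|\eta|$. Up to a smoothing operator $R$, the operator $\phi_2B$ has
a right symbol $b(y',\eta)$. Then $\psi(D)(\phi_2B\otimes\phi_1)$ has the right
symbol $\psi(\eta,\xi)b(y',\eta)\phi_1(x')$, which is classical. The
contribution of $R$ is smoothing, because the Fourier transform of
$(R\otimes\phi_1)u$ decreases rapidly in $|\xi|\le C|\eta|$ for every
distribution $u$.

\medskip
\noindent(A2) \emph{Wavefront sets of composites}
\cite[Theorem 8.2.14]{Ho1}. Suppose the kernel $K$ of $F$ has
$\WF(K)\subset\dT M_2\times\dT M_1$, and let $A$ and $B$ be pseudodifferential.
The wavefront set of the kernel of $FA$ contains only points $(q,p)\in\WF(K)$
with $p$ in the microsupport of $A$. That of $BF$ contains only such points
with $q$ in the microsupport of $B$.

\medskip
\noindent(A3) \emph{Lagrangian distributions.} Near any one of its points, a
conic Lagrangian submanifold of $\dT Y$, $\dim Y=N$, has the form \eqref{model}
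in suitable coordinates on $Y$ \cite[Theorem 21.2.16]{Ho3}. It is then
parameterized by the non-degenerate phase function $x\cdot\xi-S(\xi)$. A
distribution with wavefront set in the Lagrangian is a classical Lagrangian
distribution of order $s$ if, microlocally near each point, it equals
\[
\int e^{i(x\cdot\xi-S(\xi))}a(\xi)\,d\xi,\qquad
a\sim\sum_{j\ge0}a_j,\qquad
a_j(\rho\xi)=\rho^{\,s-N/4-j}a_j(\xi).
\]
It is elliptic if $a_0$ is invertible. These notions do not depend on the
parameterization, and an elliptic distribution determines its order
\cite[\S25.1]{Ho4}. The space $\cF^s(\chi;V_1,V_2)$ consists of the operators
with such kernels, for the Lagrangian $\{(\chi(p),p)\}$. The composite of two
elliptic operators of this kind is elliptic, it is associated to the composite
transformation, and the orders add \cite[Theorem 25.2.3]{Ho4}.


\begin{thebibliography}{99}

\bibitem{Bry} J.-L. Brylinski, \emph{Loop spaces, characteristic classes and
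geometric quantization}, Progr. Math. 107, Birkh\"auser, 1993.

\bibitem{CDP} A. Cardona, C. Ducourtioux and S. Paycha, \emph{From tracial
anomalies to anomalies in quantum field theory}, Comm. Math. Phys.
\textbf{242} (2003), 31--65.

\bibitem{Chr} H. Christianson, \emph{Classification of order preserving
isomorphisms between algebras of semiclassical operators}, Proc. Amer. Math.
Soc. \textbf{139} (2011), 499--510.

\bibitem{Con} A. P. Contini, \emph{$SG$-classes, singular symplectic geometry
and order-preserving isomorphisms}, arXiv:2310.08428.

\bibitem{DS} J. J. Duistermaat and I. M. Singer, \emph{Order-preserving
isomorphisms between algebras of pseudo-differential operators}, Comm. Pure
Appl. Math. \textbf{29} (1976), 39--47.

\bibitem{Eid} M. Eidelheit, \emph{On isomorphisms of rings of linear
operators}, Studia Math. \textbf{9} (1940), 97--105.

\bibitem{Gom} K. Gomi, \emph{Connections and curvings on lifting bundle
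gerbes}, J. London Math. Soc. (2) \textbf{67} (2003), 510--526;
arXiv:math/0107175.

\bibitem{Gui} V. Guillemin, \emph{Gauged Lagrangian distributions}, Adv. Math.
\textbf{102} (1993), 184--201.

\bibitem{Ho1} L. H\"ormander, \emph{The analysis of linear partial differential
operators I}, Springer, 1983.

\bibitem{Ho3} L. H\"ormander, \emph{The analysis of linear partial differential
operators III}, Springer, 1985.

\bibitem{Ho4} L. H\"ormander, \emph{The analysis of linear partial differential
operators IV}, Springer, 1985.

\bibitem{Jos} M. S. Joshi, \emph{An intrinsic characterisation of
polyhomogeneous Lagrangian distributions}, Proc. Amer. Math. Soc. \textbf{125}
(1997), 1537--1543.

\bibitem{KV} M. Kontsevich and S. Vishik, \emph{Geometry of determinants of
elliptic operators}, in Functional analysis on the eve of the 21st century,
Vol.~1, Progr. Math. 131, Birkh\"auser, 1995, 173--197.

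\bibitem{MM} V. Mathai and R. B. Melrose, \emph{Geometry of pseudodifferential
algebra bundles and Fourier integral operators}, Duke Math. J. \textbf{166}
(2017), 1859--1922; arXiv:1210.0990.

\bibitem{MN} R. B. Melrose and V. Nistor, \emph{Homology of pseudodifferential
operators I. Manifolds with boundary}, arXiv:funct-an/9606005.

\bibitem{MS} M. K. Murray and D. Stevenson, \emph{Higgs fields, bundle gerbes
and string structures}, Comm. Math. Phys. \textbf{243} (2003), 541--555.

\bibitem{Omo} H. Omori, \emph{Infinite-dimensional Lie groups}, Transl. Math.
Monogr. 158, Amer. Math. Soc., 1997.

\bibitem{SKK} M. Sato, T. Kawai and M. Kashiwara, \emph{Microfunctions and
pseudo-differential equations}, Lecture Notes in Math. 287, Springer, 1973,
265--529.

\end{thebibliography}

\end{document}
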